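\documentclass[a4paper,11pt,reqno]{article}

\usepackage[margin=3cm,top=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\ton{^{(n)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{question}{Question}

\title{Maps Preserving Distance One in Strictly Convex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normed space is \emph{rigid} if every map from the space to itself that preserves distance one is an isometry. The map is not assumed to be injective, surjective or measurable. Beckman and Quarles showed that Euclidean spaces of finite dimension at least two are rigid, and a problem of Aleksandrov from 1970 asks which other finite-dimensional spaces are.

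We prove that a strictly convex space of dimension $d\ge2$ is rigid whenever it does not contain $d+2$ equidistant points. This includes $\ell_p^d$ for all $2\le p\le4$. We also solve Aleksandrov's problem for typical norms, in the sense of Baire category: a typical norm on $\R^d$ is rigid if and only if it does not admit $2d$ equidistant points. In particular, a typical norm on $\R^3$ is rigid.

Both results come from a dichotomy that holds for every strictly convex norm on $\R^d$. Either every map preserving distance one is a step-isometry, and hence an isometry, or some such map has bounded range.
\end{abstract}

\section{Introduction}
A norm gives rise to several natural graphs, and one would like to know when a map that respects such a graph has to respect the norm. For the infinite random geometric graphs of Bonato and Janssen~\cite{BJ} this leads to the study of \emph{step-isometries}: bijections $T$ such that $\lfloor\|T(x)-T(y)\|\rfloor=\lfloor\|x-y\|\rfloor$ for all $x$ and $y$. Balister, Bollob\'as, Gunderson, Leader and Walters~\cite{BBGLW} determined the finite-dimensional spaces in which all step-isometries are isometries. Balogh, Walters and Zs\'ak~\cite{BWZ} showed that this holds in all strictly convex reflexive spaces of dimension at least two, and Wang, Tang and Luo~\cite{WTL} have since treated further classes of spaces. We will use the following form of the result of~\cite{BWZ}, which combines Lemma~8 and Theorem~3 of the arXiv version.

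\begin{theoremA}[Balogh, Walters and Zs\'ak~\cite{BWZ}]
Let $X$ be a strictly convex reflexive Banach space of dimension at least $2$. Suppose that $T\colon X\to X$ is a bijection such that, for every sufficiently large integer $k$ and all $x,y\in X$, we have $\|x-y\|<k$ if and only if $\|T(x)-T(y)\|<k$. Then $T$ is an isometry.
\end{theoremA}

Theorem~A is, at heart, about graph isomorphisms. The corresponding question for homomorphisms is older, and much less is known about it.

\begin{defn}
Let $Y$ be a subset of a real normed space $X$. A map $T\colon Y\to X$ is a \emph{unit map} if $\|T(x)-T(y)\|=1$ whenever $\|x-y\|=1$. The space $X$ is \emph{rigid} if every unit map $X\to X$ is an isometry.
\end{defn}

Every step-isometry of $X$ is a unit map~\cite{BWZ}. However, a unit map is allowed to identify points, and the definition places no lower bound on any distance other than~$1$. Nevertheless, Beckman and Quarles~\cite{BQ} proved in 1953 that $d$-dimensional Euclidean space is rigid for $2\le d<\infty$. The following question goes back to Aleksandrov~\cite{Al}, and is known as the conservative distance problem.

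\begin{question}\label{q:aleksandrov}
Which finite-dimensional normed spaces are rigid?
\end{question}

The space $\ell_\infty^d$ is not: take the integer part of each coordinate. Strictly convex planes are rigid (Tyszka~\cite{Ty}), and Geh\'er~\cite{Ge} extended this to all planes whose unit circle contains no segment of length greater than~$1$. In higher dimensions there are results under extra hypotheses on the map. For example, by work of Benz and Berens~\cite{BB}, a unit map of a strictly convex space of dimension at least two that also preserves distance~$2$ is an isometry. But we know of no published example of a rigid space of dimension three or more other than Euclidean space.

We show that Question~\ref{q:aleksandrov} is governed to a large extent by a single parameter. The \emph{equilateral number} $e(X)$ is the largest size of a subset of $X$ in which all non-zero distances are equal.

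\begin{theorem}\label{t:main}
Let $X$ be a strictly convex normed space of finite dimension $d\ge2$. If $e(X)\le d+1$ then $X$ is rigid.
\end{theorem}

Euclidean spaces and strictly convex planes have $e(X)=d+1$, so this contains both the Beckman--Quarles theorem and the rigidity of strictly convex planes. Ge, Xu and Zhou~\cite{GXZ} proved that $e(\ell_p^d)=d+1$ for $2\le p\le4$, and Chalmers and Ziegler~\cite{CZ} proved that the least $d$ with $e(\ell_p^d)\ge d+2$ tends to infinity with $p$. Thus we have the following.

\begin{corollary}\label{c:ellp}
Let $d\ge2$. Then $\ell_p^d$ is rigid for all $2\le p\le 4$, and for all sufficiently large finite $p$.
\end{corollary}

For most norms we can answer Question~\ref{q:aleksandrov} exactly. Give the set of norms on $\R^d$ the topology of uniform convergence on bounded sets. This is a Baire space, and we say that a \emph{typical} norm has a property if the norms without it form a meagre set.

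\begin{theorem}\label{t:typical}
Let $d\ge2$. For a typical norm on $\R^d$, the resulting space $X$ is rigid if and only if $e(X)<2d$.
\end{theorem}

\begin{corollary}\label{c:three}
A typical norm on $\R^3$ is rigid. Indeed, the smooth strictly convex norms on $\R^3$ that are not rigid form a nowhere dense set.
\end{corollary}

Our contribution to Theorem~\ref{t:typical} is the `if' part. The `only if' part is immediate from a recent colouring theorem of Alon, Buci\'c and Davies~\cite{ABD}, which we state in Section~\ref{s:typical}.

Both theorems rest on the following result, which needs no assumption on the norm beyond strict convexity.

\begin{theorem}\label{t:dichotomy}
Let $X$ be a strictly convex normed space of finite dimension $d\ge2$. Then exactly one of the following holds.
\begin{enumerate}[\rm(i)]
\item $X$ is rigid.
\item There is a unit map from $X$ into a compact set $K\subset X$ with the property that any $d$ points of $K$ are at distance $1$ from a common point of $K$.
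\end{enumerate}
\end{theorem}

The usual proofs of the Beckman--Quarles theorem build explicit rigid frameworks out of regular simplices. These are not available in a general norm, so we work with the semigroup of all unit maps instead. From it we extract a minimal retract $H$ of $X$, called a core, and we show that translates of $H$ tile $X$. The proof then has three steps.
\begin{enumerate}
\item If $H$ is unbounded then $H=X$. In this case every unit map satisfies the hypothesis of Theorem~A.
\item If $H$ is bounded then the tiling colours $X$ by the points of $H$, and the colours are thoroughly mixed: each colour, up to a small error, is dense in an open set that meets most unit spheres.
\item This mixing allows us to add points to any equilateral set that can be deformed freely enough.
\end{enumerate}

Cores are a standard tool for graph homomorphisms; see Hell and Ne\v{s}et\v{r}il~\cite{HN} and, for infinite graphs, Bauslaugh~\cite{Ba}. The idea that translations of a Cayley graph induce automorphisms of its core is also known: see Larose, Laviolette and Tardif~\cite{LLT}. Section~\ref{s:cores} adapts these ideas to our setting.

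\subsection*{Outline of the Paper}
Section~\ref{s:prelim} contains notation and two elementary lemmas, and in Section~\ref{s:cores} we construct the core and the tiling. The three steps above are carried out in Sections~\ref{s:unbounded}, \ref{s:bounded} and~\ref{s:cliques}, the last of which ends with the proofs of Theorems~\ref{t:dichotomy} and~\ref{t:main}. In Section~\ref{s:typical} we prove Theorem~\ref{t:typical} and Corollary~\ref{c:three}. The final section describes the cases that remain open.

\section{Notation and Preliminaries}\label{s:prelim}
Until Section~\ref{s:typical}, $X$ is a strictly convex real normed space of finite dimension $d\ge2$, with closed unit ball $B$ and unit sphere $S$. We often use strict convexity in the following form: if $v,v'\in B$ and $v+v'=2u$ with $u\in S$, then $v=v'=u$. Sums and differences of sets are Minkowski sums and differences.

We write $x\sim y$, and call $x$ and $y$ \emph{adjacent}, if $\|x-y\|=1$. This makes every subset of $X$ into a graph, and unit maps are the graph homomorphisms. An \emph{automorphism} of $Y\subset X$ is a bijection $T\colon Y\to Y$ such that $T$ and $T^{-1}$ are both unit maps. An \emph{$m$-clique} is a set of $m$ pairwise adjacent points. By scaling, $e(X)$ is the largest size of a clique.

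Sets of maps are given the topology of pointwise convergence. Being a unit map is a closed condition. So, by Tychonoff's theorem, the unit maps from any $Y\subset X$ into a fixed compact set form a compact space.

\begin{lemma}\label{l:walks}
\begin{enumerate}[\rm(i)]
\item Let $k\ge2$ be an integer. Two points $x,y\in X$ are joined by a walk of length $k$ if and only if $\|x-y\|\le k$, and by more than one such walk if and only if $\|x-y\|<k$.
\item Let $u\in S$ and $\eta>0$. Every point of $2B$ sufficiently close to $2u$ is the sum of two points of $S$, each within $\eta$ of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<\|z\|\le2$. On the connected set $S$ the function $v\mapsto\|z-v\|$ is at most $1$ at $z/\|z\|$ and greater than $1$ at $-z/\|z\|$, so it takes the value~$1$. Hence $S+S=2B$. Any point of $(k+1)B$ can be moved into $kB$ by subtracting a unit vector, so by induction $kB$ is the set of sums of $k$ unit vectors.

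If $\|x-y\|=k$ then strict convexity forces all $k$ steps of the walk to be equal, so the walk is unique. If $\|x-y\|<k$ then the steps are not all equal, and reordering them gives a second walk. This proves (i).

For (ii), write the point as $v+v'$ with $v,v'\in S$. By compactness and strict convexity, $v$ and $v'$ tend to $u$ as $v+v'$ tends to $2u$.
\end{proof}

In particular, $X$ is a connected graph, and every edge lies in a triangle. Also, every unit map $T\colon X\to X$ satisfies
\begin{equation}\label{e:lip}
\|x-y\|\le k\quad\Longrightarrow\quad\|T(x)-T(y)\|\le k\qquad(k=2,3,\dots).
\end{equation}

We will solve systems of distance equations using a standard consequence of Brouwer's fixed point theorem.

\begin{lemma}\label{l:brouwer}
Let $\Phi\colon\R^N\to\R^n$ be differentiable at $x$ with surjective derivative, and let $V$ be a neighbourhood of $x$. Then every continuous map $\Psi\colon V\to\R^n$ that is uniformly close enough to $\Phi$ on $V$ takes the value $\Phi(x)$.
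\end{lemma}
\begin{proof}
Let $J$ be a linear right inverse of the derivative. Choose $r>0$ such that $x+Jz\in V$ and $|\Phi(x+Jz)-\Phi(x)-z|\le r/2$ whenever $|z|\le r$. If $|\Psi-\Phi|\le r/2$ on $V$ then $z\mapsto z+\Phi(x)-\Psi(x+Jz)$ maps the ball $\{|z|\le r\}$ continuously into itself. At a fixed point we have $\Psi(x+Jz)=\Phi(x)$.
\end{proof}

\section{Cores tile the space}\label{s:cores}
\begin{defn}
A set $H\subset X$ is a \emph{core} if there is a unit map $R\colon X\to H$ that fixes every point of $H$, and every unit map $H\to H$ is an automorphism.
\end{defn}

By applying $R$ to walks in $X$ we see that a core $H$ is a connected graph, and that every edge of $H$ lies in a triangle of $H$.

\begin{lemma}\label{l:core}
The range of any unit map $T\colon X\to X$ contains a core.
\end{lemma}
\begin{proof}
Let $M$ be the set of unit maps $X\to X$ that fix $0$. By~\eqref{e:lip}, each $U\in M$ satisfies $\|U(x)\|\le\|x\|+2$, so $M$ is a compact Hausdorff space. It is a semigroup under composition, and $U\mapsto U\circ V$ is continuous for each $V\in M$. Any compact Hausdorff semigroup with this continuity property contains an idempotent $R$ such that $RMR$ is a group with identity $R$ (see~\cite[Corollary~2.6 and Theorem~1.59]{HS}). Let $H=R(X)$. Then $0\in H$, and $R$ fixes every point of $H$.

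We claim that for every unit map $\rho\colon H\to X$ there is a unit map $\lambda\colon X\to H$ such that $\lambda\circ\rho$ is the identity on $H$. Indeed, the map $U(x)=R\big(\rho(R(x))-\rho(0)\big)$ lies in $RMR$, so $V\circ U=R$ for some $V\in RMR$, and we may take $\lambda(x)=V\big(R(x-\rho(0))\big)$.

By the claim, every element of the monoid of unit maps $H\to H$ has a left inverse. Hence this monoid is a group, and $H$ is a core. Now apply the claim to $\rho=T|_H$. It shows that $\rho$ is a graph isomorphism from $H$ to $T(H)$, and that $\rho\circ\lambda$ is a unit map $X\to T(H)$ fixing every point of $T(H)$. Thus $T(H)$ is a core.
\end{proof}

The map $R$ may be very irregular. The next lemma replaces it with a map whose fibres are all translates of one set.

\begin{lemma}\label{l:tiling}
Let $H$ be a core. There is a set $A\subset X$ such that every point of $X$ can be written uniquely as $a+h$ with $a\in A$ and $h\in H$, and such that the map $c\colon X\to H$ given by $c(a+h)=h$ is a unit map. Moreover:
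\begin{enumerate}[\rm(a)]
\item no two points of $A$ are adjacent;
\item if $y\in A+S$ and $h\in H$, then $w=c(y+h)-h$ satisfies $w\in S$ and $y-w\in A$;
\item if $w\in H-H$ and $\|w\|>k$ for an integer $k\ge2$, then $\|w+z\|>k$ for all $z\in A-A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $h_0\in H$ and let $A=-R^{-1}(h_0)$. For each $x\in X$ the map $\sigma_x(h)=R(h-x)$ is a unit map $H\to H$, and so is an automorphism. Since $x-h\in A$ if and only if $\sigma_x(h)=h_0$, there is exactly one $h\in H$ with $x-h\in A$.

Suppose that $x\sim x'$, and let $h=c(x)$ and $h'=c(x')$. Then
\[
\sigma_x(h')=R(h'-x)\sim R(h'-x')=h_0=\sigma_x(h).
\]
As $\sigma_x$ is an automorphism, $h'\sim h$. Thus $c$ is a unit map.

Part (a) follows because $c$ is constant on $A+h_0$. For (b), choose $a\in A$ adjacent to $y$. Then $c(y+h)\sim c(a+h)=h$, and $y+h-c(y+h)\in A$ by the definition of $c$. Part (c) is~\eqref{e:lip} applied to $c$.
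\end{proof}

\section{An unbounded core forces rigidity}\label{s:unbounded}
The aim of this section is to prove the following.

\begin{proposition}\label{p:unbounded}
If $X$ has an unbounded core $H$, then $H=X$ and $X$ is rigid.
\end{proposition}

Fix an unbounded core $H$, and let $A$ and $c$ be given by Lemma~\ref{l:tiling}. The main task is to show that $c$ is continuous.

Choose $w\ton\in H-H$ such that $\|w\ton\|\to\infty$ and the vectors $u\ton=w\ton/\|w\ton\|$ converge to some $u\in S$. We think of $u$ as pointing upwards. Let
\[
C=\{z\in X:\|u+tz\|<1\text{ for some }t>0\}.
\]
Note that if the inequality holds for some $t$ then it holds for all smaller positive $t$. The set $C$ is an open convex cone that contains $-u$ but not $0$, and by strict convexity
\begin{equation}\label{e:cone}
B-u\subset C\cup\{0\}.
\end{equation}
Let $L=A+C$ be the set of points lying below some point of $A$. It is open, and $L+C\subset L$. For $\eta>0$ we define the top layer of $L$ by
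\[
L_\eta=\{x\in L:x+\eta u\notin L\}.
\]

\begin{lemma}\label{l:layer}
For every $\eta>0$ the set $L_\eta$ contains two adjacent points.
\end{lemma}
\begin{proof}
Fix $a\in A$. We first show that $a+2u\notin L$. Otherwise there is $z\in C$ with $z-2u\in A-A$. Choose $t>0$ with $\|u+tz\|<1$. For large $n$ we have $\|u\ton+tz\|<1$, and hence $\|ru\ton+z\|\le r$ for all $r\ge1/t$. Taking $r=\|w\ton\|-2$ gives
\[
\|w\ton+z-2u\|\le\|w\ton\|-2+2\|u\ton-u\|<\|w\ton\|-1
\]
for large $n$. This contradicts Lemma~\ref{l:tiling}(c).

Now let $s(x)=\sup\{t\in\R:x+tu\in L\}$, so that $x+tu\in L$ if and only if $t<s(x)$. We have $0\le s(a)\le2$. Choose $\kappa>0$ with $\kappa B-u\subset C$. Then $z-(\|z\|/\kappa)u\in C$ for all $z\ne0$, and so $s(x+z)\ge s(x)-\|z\|/\kappa$ for all $x$ and $z$. Hence $s$ is finite and continuous on $X$.

The continuous map $x\mapsto x+(s(x)-\eta/2)u$ takes values in $L_\eta$. Its range is topologically connected and, since $d\ge2$, unbounded. So the range contains two points at distance~$1$.
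\end{proof}

Next we show that, starting near the top of $A$, a step in a direction close to $u$ changes the value of $c$ by approximately $u$.

\begin{lemma}\label{l:top}
For every $\eps>0$ there exists $\eta>0$ with the following property. If $a\in A$ satisfies $a+\eta u\notin L$, and $v\in S$ satisfies $\|v-u\|\le\eta$, then
\[
\|c(a+v+h)-h-u\|<\eps\qquad\text{for all }h\in H.
\]
\end{lemma}
\begin{proof}
By~\eqref{e:cone}, the set $\{w-u:w\in S,\ \|w-u\|\ge\eps\}$ is a compact subset of $C$. Choose $\eta$ so that every point within $2\eta$ of this set lies in $C$. Let $w=c(a+v+h)-h$. By Lemma~\ref{l:tiling}(b) we have $w\in S$ and $a'=a+v-w\in A$. If $\|w-u\|\ge\eps$ then
\[
a+\eta u=a'+(w-u)+(u-v)+\eta u\in A+C=L,
\]
contrary to our assumption.
\end{proof}

Points $a$ as in Lemma~\ref{l:top} exist for every $\eta$: take $x\in L_\eta$ and any $a\in A$ with $x\in a+C$. It follows that $h+u$ lies in the closure of $H$ for every $h\in H$. Let $\Delta$ be the closure of $H-H$. Since $\Delta=-\Delta$, we obtain
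\begin{equation}\label{e:delta}
\Delta+u\subset\Delta\qquad\text{and}\qquad\Delta-u\subset\Delta.
\end{equation}

\begin{lemma}\label{l:not-isolated}
The point $0$ is not isolated in $\Delta$.
\end{lemma}
\begin{proof}
Suppose that $\Delta\cap\eps B=\{0\}$, and let $\eta$ be given by Lemma~\ref{l:top}. For $a$, $v$ and $h$ as in that lemma, let $w=c(a+v+h)-h$. By~\eqref{e:delta} we have $w-u\in\Delta$, and so $w=u$. Hence Lemma~\ref{l:tiling}(b) gives
\begin{equation}\label{e:move}
a+(v-u)\in A\quad\text{whenever $a\in A$, $a+\eta u\notin L$, $v\in S$ and $\|v-u\|\le\eta$.}
\end{equation}

Let $x\in L_\eta$, and write $x=a+z$ with $a\in A$ and $z\in C$. For a large integer $k$ the point $2u+z/k$ lies in $2B$ and, by Lemma~\ref{l:walks}(ii), equals $v+v'$ for some $v,v'\in S$ within $\eta$ of $u$. Then $z=k(v-u)+k(v'-u)$, so we can pass from $a$ to $x$ in $2k$ steps, each equal to $v-u$ or $v'-u$. Every point $x'$ on the way satisfies $x-x'\in C\cup\{0\}$, and therefore $x'+\eta u\notin L$. Applying~\eqref{e:move} at each step, we find that $x\in A$.

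Thus $L_\eta\subset A$, which contradicts Lemmas~\ref{l:layer} and~\ref{l:tiling}(a).
\end{proof}

\begin{lemma}\label{l:continuous}
The map $c$ is continuous.
\end{lemma}
\begin{proof}
The cones $C$ and $-C$ are disjoint so, by Lemma~\ref{l:not-isolated}, there are arbitrarily small non-zero $w\in\Delta\setminus C$. For such a $w$ and any integer $k\ge2$, we have $ku+w\in\Delta$ by~\eqref{e:delta}, and $\|ku+w\|>k$ by~\eqref{e:cone}. Approximating $ku+w$ by points of $H-H$ and using Lemma~\ref{l:tiling}(c), we get $\|ku+w+z\|\ge k$ for all $z\in A-A$. Letting $w\to0$ gives $\|u+z/k\|\ge1$ for all $k\ge2$. Hence $A-A$ is disjoint from $C$.

It follows that $a+\eta u\notin L$ for \emph{every} $a\in A$ and $\eta>0$. Given $\eps>0$, take $\eta$ as in Lemma~\ref{l:top}. Since every $x\in X$ has the form $a+h$, that lemma says that
\[
\|c(x+v)-c(x)-u\|<\eps
\]
for all $x\in X$ and all $v\in S$ within $\eta$ of $u$. By Lemma~\ref{l:walks}(ii) there is then a non-empty open set $V\subset X$ such that $\|c(x+z)-c(x)-2u\|<2\eps$ for all $x\in X$ and $z\in V$. Therefore $\|c(y)-c(y')\|<4\eps$ whenever $y-y'\in V-V$, and $V-V$ is a neighbourhood of~$0$.
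\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unbounded}]
Fix $x\in X$. Since $c$ is a continuous unit map, the formula
\[
g_t(v)=c(x+(1-t)v)-c(x-tv)\qquad(0\le t\le\tfrac12)
\]
defines a homotopy of maps $S\to S$. The map $g_{1/2}$ is odd, so by Borsuk's theorem it is not null-homotopic. Hence $g_0$ is surjective, which shows that $c(x)+S\subset H$. Thus $H+S\subset H$ and, as $X$ is a connected graph, $H=X$.

By the definition of a core, every unit map $T\colon X\to X$ is now an automorphism. By Lemma~\ref{l:walks}(i), for every integer $k\ge2$ we have $\|x-y\|<k$ if and only if $\|T(x)-T(y)\|<k$. Theorem~A shows that $T$ is an isometry.
\end{proof}

\section{A bounded core has well-mixed colours}\label{s:bounded}
In this section we suppose that $X$ is not rigid. By Lemma~\ref{l:core} and Proposition~\ref{p:unbounded} there is a bounded core, and so there is a unit map from $X$ into a compact subset of $X$. If each member of a chain of compact sets admits a unit map from $X$ then, by compactness, so does their intersection. So by Zorn's lemma there is a \emph{minimal} compact set $K\subset X$ admitting a unit map $X\to K$.

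Fix such a $K$. By Lemma~\ref{l:core} it contains a core $H$. Let $A$ and $c$ be given by Lemma~\ref{l:tiling}. We think of $c(x)$ as the colour of $x$.

\begin{lemma}\label{l:hitting}
The set $H$ is dense in $K$. Moreover, for every open set $P\subset X$ that meets $K$, there is a finite set $F\subset H$ such that $\rho(F)$ meets $P$ for every unit map $\rho\colon H\to K$.
\end{lemma}
\begin{proof}
If $\rho\colon H\to K$ is a unit map then $\rho\circ c$ is a unit map from $X$ into the closure of $\rho(H)$. By the minimality of $K$, the set $\rho(H)$ is dense in $K$. Taking $\rho$ to be the inclusion gives the first statement. It also follows that the open sets $\{\rho:\rho(h)\in P\}$, for $h\in H$, cover the compact space of unit maps $H\to K$. A finite subcover gives $F$.
\end{proof}

The following lemma is the key point of the paper. The idea is that a gap in $A+S$ would single out a direction, and the whole core could then be translated in that direction without leaving $K$.

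\begin{lemma}\label{l:dense}
The set $A+S$ is dense in $X$.
\end{lemma}
\begin{proof}
Let $Y$ be the closure of $A+S$, and suppose that $Y\ne X$. Fix a Euclidean structure on $X$. There is an open Euclidean ball $E$ that is disjoint from $Y$ and has a point $y\in Y$ on its boundary. Let $\{x:f(x)=f(y)\}$ be the tangent hyperplane to $E$ at $y$, where $f\in X^*$. By strict convexity $f$ attains its maximum on $B$ at a single point $u\in S$. We claim that
\begin{equation}\label{e:touch}
\text{if $a\in\bar A$ and $y-a\in S$, then $y-a=\pm u$.}
\end{equation}
Indeed, the sphere $a+S$ lies in $Y$ and so misses $E$. Hence $E$ is either contained in $a+B$ or disjoint from it. In the first case take a supporting hyperplane of $a+B$ at $y$, and in the second take a hyperplane separating $E$ from $a+B$. In either case we get a hyperplane through $y$ that supports both $E$ and $a+B$. It must be the tangent hyperplane to $E$, and~\eqref{e:touch} follows.

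Choose $y\ton\in A+S$ tending to $y$. The maps $h\mapsto c(y\ton+h)$ are unit maps $H\to K$, so they have a cluster point $\rho$, which is also a unit map $H\to K$. For each $h\in H$, Lemma~\ref{l:tiling}(b) shows that $\rho(h)-h\in S$ and $y-(\rho(h)-h)\in\bar A$. Thus, by~\eqref{e:touch}, $\rho(h)=h\pm u$. Call $h$ positive or negative according to the sign.

Suppose that a positive point $h$ is adjacent to a negative point $h'$. Then $h'-h$ and $\rho(h)-\rho(h')=2u-(h'-h)$ are unit vectors with sum $2u$, so $h'=h+u$. Let $h''\in H$ be adjacent to both $h$ and $h'$. If $h''$ is positive then the same argument gives $h'=h''+u$, so $h''=h$. If $h''$ is negative then it gives $h''=h+u=h'$. Both are impossible, so there is no such edge.

Since $H$ is a connected graph, all its points have the same sign. Hence $H+u\subset K$ or $H-u\subset K$. As $H$ is dense in $K$, we get $K+u\subset K$ or $K-u\subset K$, which is impossible for a non-empty bounded set.
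\end{proof}

The set $A$ itself might be nowhere dense. However, if we allow a small error in the colour then we can work with open sets. For an open set $P\subset X$, let $D_P$ be the interior of the closure of $c^{-1}(P)$. Thus every point of $D_P$ is a limit of points whose colour lies in $P$.

\begin{proposition}\label{p:mixed}
If $P$ is an open set that meets $K$, then $D_P+S$ is a dense open subset of $X$.
\end{proposition}
\begin{proof}
The set is open because $D_P$ is. Let $x\in X$ and $p\in P\cap K$. Let $\eps>0$ be small enough that the open ball $P'$ of radius $\eps$ about $p$ lies in $P$, and let $F$ be the finite set given by Lemma~\ref{l:hitting} for $P'$.

The set $N=\overline{c^{-1}(P)}\setminus D_P$ is closed and nowhere dense, and hence so is $N-F$. By Lemma~\ref{l:dense} we can choose $y\in A+S$, within $\eps$ of $x-p$, such that $y\notin N-F$. Since $h\mapsto c(y+h)$ is a unit map $H\to K$, there exists $h\in F$ with $c(y+h)\in P'$. The point $y+h$ lies in $c^{-1}(P)$ but not in $N$, so it lies in $D_P$. By Lemma~\ref{l:tiling}(b),
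\[
y+c(y+h)=(y+h)+\big(c(y+h)-h\big)\in D_P+S.
\]
This point is within $2\eps$ of $x$, and $\eps$ can be taken arbitrarily small.
\end{proof}

\section{Extending equilateral sets}\label{s:cliques}
We now use Proposition~\ref{p:mixed} to enlarge cliques. The plan is to move a clique so that each of its vertices has a neighbour whose colour is close to a given $p\in K$. These neighbours may be far apart, but $c$ brings them together. To do this we need some freedom to deform the clique.

\begin{defn}
Let $x_1,\dots,x_m$ be a clique such that the norm is differentiable at $x_i-x_j$, with derivative $f_{ij}\in X^*$, for all $i<j$. The clique is \emph{$r$-flexible} if there exist $g_{ik}\in X^*$, for $1\le i\le m$ and $1\le k\le r$, such that the linear forms
\begin{equation}\label{e:forms}
\xi\mapsto f_{ij}(\xi_i-\xi_j)\quad(i<j),\qquad\qquad \xi\mapsto g_{ik}(\xi_i)\quad(1\le i\le m,\ 1\le k\le r)
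\end{equation}
on $X^m$ are linearly independent.
\end{defn}

For example, a single point is $r$-flexible for every $r\le d$.

\begin{proposition}\label{p:extend}
Suppose that $X$ is not rigid, and let $K$ be as in Section~\ref{s:bounded}. If $X$ contains an $r$-flexible $m$-clique then, for any $p_1,\dots,p_r\in K$, there is an $m$-clique in $K$ all of whose points are adjacent to all of $p_1,\dots,p_r$.
\end{proposition}
\begin{proof}
Let $x=(x_1,\dots,x_m)$ be the given clique, and fix $\eps>0$. Let $P_k$ be the open ball of radius $\eps$ about $p_k$, and write $D_k=D_{P_k}$. By Proposition~\ref{p:mixed} the finitely many sets $D_k+S-x_i$ have a point in common. So, after translating the clique, we may assume that each set
\[
O_{ik}=\{v\in S:x_i-v\in D_k\}
\]
is non-empty. These sets are open in $S$.

The derivatives of the norm at those points of $O_{ik}$ where it is differentiable span $X^*$. Indeed, suppose they all vanish at some $z\ne0$. The norm is Lipschitz, and its derivative in the direction $z$ is then zero almost everywhere in the open cone over $O_{ik}$. So in this cone the norm is locally constant along lines parallel to $z$, contrary to strict convexity.

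The exterior product of the forms~\eqref{e:forms} is non-zero, and it is linear in each $g_{ik}$. By the previous paragraph we may therefore assume that each $g_{ik}$ is the derivative of the norm at some $v_{ik}\in O_{ik}$. Let $y_{ik}=x_i-v_{ik}\in D_k$, and define a map $\Phi$ on $X^m$ by
\[
\Phi(\xi)=\Big(\big(\|\xi_i-\xi_j\|\big)_{i<j},\ \big(\|\xi_i-y_{ik}\|\big)_{i,k}\Big).
\]
All coordinates of $\Phi(x)$ equal $1$. The derivative of $\Phi$ at $x$ is given by the forms~\eqref{e:forms}, so it is surjective.

Now replace each $y_{ik}$ by a nearby point $y'_{ik}$ with $c(y'_{ik})\in P_k$. This changes $\Phi$ uniformly by as little as we like. So, by Lemma~\ref{l:brouwer}, there is a clique $\xi_1,\dots,\xi_m$ with $\xi_i\sim y'_{ik}$ for all $i$ and $k$. The points $q_i=c(\xi_i)$ form a clique in $K$, and $\big|\|q_i-p_k\|-1\big|<\eps$ for all $i$ and $k$. Since $K$ is compact, the result follows on letting $\eps\to0$.
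\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
A map with bounded range is not an isometry, so (i) and (ii) cannot both hold. If $X$ is not rigid then (ii) is Proposition~\ref{p:extend} with $m=1$ and $r=d$.
\end{proof}

For Theorem~\ref{t:main} we use a triangle in place of a single point.

\begin{lemma}\label{l:triangle}
The space $X$ contains a $(d-1)$-flexible $3$-clique.
\end{lemma}
\begin{proof}
First we find a triangle such that the norm is differentiable at all three sides. Let
\[
\cT=\{(v_1,v_2,v_3)\in S^3:v_1+v_2+v_3=0\},
\]
which is compact and non-empty. We claim that the coordinate projections $\cT\to S$ are open maps. By symmetry it is enough to consider the first.

Let $(v_1,v_2,v_3)\in\cT$. The points $\pm v_1$ cut the unit circle of the plane spanned by $v_1$ and $v_2$ into two arcs, and along each arc $\|v_1+v\|$ passes from $2$ to $0$. In a strictly convex plane, two distinct unit circles meet in at most two points (see e.g.,~\cite{MSW}). Hence $\|v_1+v\|-1$ has exactly one zero on each arc, and so it changes sign at $v_2$. By the intermediate value theorem, for every $v_1'\in S$ close to $v_1$ there is a point $v_2'$ of the arc, close to $v_2$, with $\|v_1'+v_2'\|=1$. This proves the claim.

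The points at which the norm is differentiable form a dense $G_\delta$ subset of $S$. By the claim its three pre-images are dense $G_\delta$ subsets of $\cT$, so they have a point in common. This gives a triangle $x_1,x_2,x_3$ for which the derivatives $f_{12},f_{23},f_{13}$ exist.

No two sides of the triangle are parallel so, by strict convexity, no two of these functionals are proportional. Choose $z_1,z_2,z_3\in X$ with
\[
f_{13}(z_1)=0\ne f_{12}(z_1),\qquad f_{12}(z_2)=0\ne f_{23}(z_2),\qquad f_{23}(z_3)=0\ne f_{13}(z_3),
\]
and let $g_{i1},\dots,g_{i,d-1}$ be a basis for the annihilator of $z_i$. There are then $3d$ forms in~\eqref{e:forms}. If they all vanish at $\xi\in X^3$ then $\xi_i=t_iz_i$ for some scalars $t_i$, and
\[
t_1f_{12}(z_1)=t_2f_{23}(z_2)=t_3f_{13}(z_3)=0.
\]
Hence $\xi=0$, and the forms are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
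Suppose that $X$ is not rigid, and let $K$ be as in Section~\ref{s:bounded}. Any $d$ points of $K$ have a common neighbour in $K$ so, adding one point at a time, we find a clique $p_1,\dots,p_{d-1}$ in $K$. By Lemma~\ref{l:triangle} and Proposition~\ref{p:extend} there is a triangle all of whose vertices are adjacent to all of these points. Thus $e(X)\ge d+2$.
\end{proof}

\section{Typical norms}\label{s:typical}
In this section the norm on $\R^d$ varies. We show that, for most norms, the existence of an $m$-clique with $m<2d$ implies the existence of a $1$-flexible one. The number $2d$ comes from counting dimensions: when $r=1$ there are $\binom m2+m$ forms in~\eqref{e:forms}, and this is at most $dm$ exactly when $m<2d$.

For $2\le m<2d$, let $\cU_m$ be the interior of the set of norms that have an $m$-clique and that, if smooth, have a $1$-flexible $m$-clique. Let $\cU_{2d}$ be the interior of the set of norms that have a $2d$-clique.

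\begin{lemma}\label{l:perturb}
Let $2\le m\le2d$ and $x_1,\dots,x_m\in\R^d$. Suppose that $f_{ij}$, for $i<j$, are linear functionals with
\begin{equation}\label{e:antipodal}
f_{ij}(x_i-x_j)=1,\qquad |f_{ij}(x_k-x_l)|<1\quad\text{for }\{k,l\}\ne\{i,j\},
\end{equation}
and that $N$ is a norm with $N(x_i-x_j)<1$ for all $i,j$. Then the norm $N'=\max\big(N,\max_{i<j}|f_{ij}|\big)$ lies in the closure of $\cU_m$.
\end{lemma}
\begin{proof}
Let $r=1$ if $m<2d$, and $r=0$ if $m=2d$. For arbitrary functionals $f_{ij}$ and $g_{ik}$, the forms~\eqref{e:forms} are indexed by the edges of the complete graph on $m+r\le2d$ vertices, where the extra vertex (if any) is held at the origin. The complete graph on $2d$ vertices is the union of $d$ edge-disjoint Hamilton paths, so our edges can be partitioned into $d$ forests. If we assign the $s$th coordinate functional to each edge of the $s$th forest, then the forms are linearly independent.

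Hence the choices of functionals that give dependent forms make up a proper algebraic set. Independence is also unaffected by rescaling the individual functionals. So, by an arbitrarily small change to the given $f_{ij}$ that preserves~\eqref{e:antipodal}, we may assume that the forms~\eqref{e:forms} are independent for some choice of the $g_{ik}$. It suffices to show that $N'\in\cU_m$ in this case.

The norm $N'$ agrees with $f_{ij}$ on a neighbourhood of $x_i-x_j$. Thus, near $x=(x_1,\dots,x_m)$, the map $\xi\mapsto(N'(\xi_i-\xi_j))_{i<j}$ agrees with a linear surjection. By Lemma~\ref{l:brouwer}, every norm $N''$ close enough to $N'$ has an $m$-clique $\xi$ in any prescribed neighbourhood of $x$.

Suppose that $N''$ is smooth, and let $f''_{ij}$ be its derivative at $\xi_i-\xi_j$. By convexity
\[
f''_{ij}(z)\le N''(\xi_i-\xi_j+z)-N''(\xi_i-\xi_j).
\]
For $z$ in a fixed small ball about the origin, the right-hand side tends uniformly to $f_{ij}(z)$ as $N''\to N'$ and $\xi\to x$. Applying this to $z$ and $-z$, we see that $f''_{ij}\to f_{ij}$. Linear independence is an open condition so, if $m<2d$ and $N''$ is close enough to $N'$, the clique $\xi$ is $1$-flexible.
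\end{proof}

\begin{proposition}\label{p:generic}
There is a nowhere dense set $\cZ$ of norms on $\R^d$ with the following property. If the norm of $X$ is smooth, strictly convex and not in $\cZ$, and $e(X)<2d$, then $X$ is rigid.
\end{proposition}
\begin{proof}
Let $\cZ$ be the union of the boundaries of the open sets $\cU_2,\dots,\cU_{2d-1}$. It is nowhere dense. Let $X$ be as in the statement, let $m=e(X)$, and let $x_1,\dots,x_m$ be a clique.

The derivatives $f_{ij}$ of the norm at $x_i-x_j$ satisfy~\eqref{e:antipodal}. Indeed, if $f_{ij}(x_k-x_l)=1$ then strict convexity gives $x_k-x_l=x_i-x_j$. In that case $x_i-x_l$ and $x_k-x_j$ are points of $B$ with sum $2(x_i-x_j)$, so $l=j$ and $k=i$.

Apply Lemma~\ref{l:perturb} with $N=(1-\eps)\|\cdot\|$. As $N\le N'\le\|\cdot\|$ and $\eps$ is arbitrary, the norm of $X$ lies in the closure of $\cU_m$. It is not in $\cZ$, so it lies in $\cU_m$, and $X$ has a $1$-flexible $m$-clique. If $X$ were not rigid then Proposition~\ref{p:extend} would give a clique of size $m+1$, which is impossible.
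\end{proof}

For the converse we use the following result, which improves an exponential bound of Alon, Buci\'c and Sauermann~\cite{ABS}.

\begin{theoremB}[Alon, Buci\'c and Davies~\cite{ABD}]
For a typical norm on $\R^d$, the points of $\R^d$ can be coloured with $2d$ colours so that any two points at distance $1$ have different colours.
\end{theoremB}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
A typical norm is smooth and strictly convex (Klee~\cite{Kl}), lies outside $\cZ$, and has a colouring as in Theorem~B. If $e(X)<2d$ then $X$ is rigid by Proposition~\ref{p:generic}. If $e(X)\ge2d$ then we may send the colour classes to distinct points of a $2d$-clique. This is a unit map with finite range, so $X$ is not rigid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:three}]
By~\eqref{e:antipodal}, a clique in a smooth strictly convex space is strictly antipodal: for each $i<j$ there is a functional whose maximum and minimum over the clique are attained only at $x_i$ and $x_j$ respectively. Gr\"unbaum~\cite{Gr} proved that a strictly antipodal set in $\R^3$ has at most five points. Thus $e(X)<6$, and Proposition~\ref{p:generic} applies.
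\end{proof}

We remark that for $d\ge4$ the condition in Theorem~\ref{t:typical} is a real restriction. Gerencs\'er and Harangi~\cite{GH} constructed $2^{d-1}+1\ge2d$ points in $\R^d$ that determine only acute angles. Any $2d$ of them satisfy~\eqref{e:antipodal} with $f_{ij}(z)=\langle z,x_i-x_j\rangle/\langle x_i-x_j,x_i-x_j\rangle$, so the open set $\cU_{2d}$ is non-empty by Lemma~\ref{l:perturb}.

\section{Open Questions}
Our results do not answer Question~\ref{q:aleksandrov} for every strictly convex norm. The gap between Theorem~\ref{t:main} and Proposition~\ref{p:generic} arises because a space may have cliques of a given size without having flexible ones. We expect that the exceptional set $\cZ$ is not needed.

\begin{conjecture}
Let $X$ be a strictly convex normed space of finite dimension $d\ge2$. If $e(X)<2d$ then $X$ is rigid.
\end{conjecture}

This would show that all strictly convex three-dimensional spaces are rigid. By Theorem~\ref{t:main} and Proposition~\ref{p:extend}, a counterexample in dimension three would have to contain $5$-cliques, none of them $1$-flexible.

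For a norm with a lot of symmetry, large cliques may well be compatible with rigidity. The most natural test case is the following.

\begin{question}
Is $\ell_p^d$ rigid for all $1<p<\infty$ and all $d\ge2$?
\end{question}

By Theorem~\ref{t:dichotomy} it would be enough to show that $\ell_p^d$ has no unit map into a subset of diameter at most $2$. Finally, we do not know whether the compact set in that theorem can always be taken to be finite.

\begin{question}
Suppose that a strictly convex space $X$ of finite dimension at least $2$ is not rigid. Must there be a unit map $X\to X$ with finite range?
\end{question}

\end{document}
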